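\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\wto}{\rightharpoonup}

\begin{document}

\title{\bf Sign-changing solutions for the nonlinear
Schr\"odinger-Poisson system: a short proof by iteration}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Liu, Wang and Zhang proved that the system
\[
-\Delta u+V(x)u+\phi u=f(u),\qquad -\Delta\phi=u^2\qquad\text{in }\R^3,
\]
with a coercive potential, has a sign-changing solution, and infinitely
many if $f$ is odd. Their results cover $f(u)=|u|^{p-2}u$ for
$p\in(4,6)$ and, under a further condition on $V$, for $p\in(3,4]$.
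We give one short proof for both ranges, under their general hypotheses
on $f$. It iterates an explicit continuous map, a scaling followed by a
gradient step. No descending flow, abstract minimax theorem, perturbed
equation or Pohozaev identity is needed, and $V$ need not be
differentiable.
\end{abstract}

\section{Introduction and main results}

The subject of this paper is the Schr\"odinger-Poisson system
\begin{equation}\label{SP}
\begin{cases}
-\Delta u+V(x)u+\phi u=f(u)&\text{in }\R^3,\\
-\Delta\phi=u^2&\text{in }\R^3.
\end{cases}
\end{equation}
It governs standing waves of charged particles which feel the
electrostatic field they generate; see \cite{BF}. For
$f(u)=|u|^{p-2}u$ and constant $V$, Ruiz \cite{Ruiz} identified $p=3$
as a threshold in the existence theory of positive solutions, and
Azzollini and Pomponio \cite{AP} found ground states for $3<p<6$.

A solution $(u,\phi)$ is called sign-changing if $u$ takes both signs.
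Radial solutions of this kind were found by Kim and Seok \cite{KS} for
$4<p<6$ and by Ianni \cite{Ianni} for $4\le p<6$. Wang and Zhou
\cite{WZ} obtained one of least energy, without symmetry, for $4<p<6$.
Liu, Wang and Zhang \cite{LWZ} then obtained infinitely many, without
symmetry and for all $3<p<6$. Their results were carried over to radial
solutions with constant potential by Guo and Wang \cite{GW}, and to the
$p$-Laplacian by Ren, Zhang, Cheng and Gao \cite{RZCG}. These last three
works all rest on invariant sets of a descending flow. Our purpose is
to prove the two theorems of \cite{LWZ} by a more elementary method.

Throughout, $V:\R^3\to[0,\infty)$ is continuous,
$F(s)=\int_0^sf$, and the hypotheses are those of \cite{LWZ}:
\begin{itemize}
\item[$(V_0)$] $V(x)\to\infty$ as $|x|\to\infty$;
\item[$(f_1)$] $f:\R\to\R$ is continuous and $f(s)=o(s)$ as $s\to0$;
\item[$(f_2)$] $f(s)=O(|s|^{p-1})$ as $|s|\to\infty$, for some $p\in(3,6)$;
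\item[$(f_3)$] $0<\mu F(s)\le sf(s)$ for all $s\ne0$, for some $\mu>3$.
\end{itemize}

\begin{theorem}\label{T1}
Assume $(V_0)$ and $(f_1)$--$(f_3)$ with $\mu>4$. Then \eqref{SP} has a
sign-changing solution. When $f$ is odd, it has a sequence of
sign-changing solutions whose energies tend to $+\infty$.
\end{theorem}

For $3<\mu\le4$ it is not clear that Palais-Smale sequences are bounded.
In this range \cite{LWZ} requires a condition that goes back to
\cite{ZZ}:
\begin{itemize}
\item[$(V_1)$] $V$ is differentiable, $2V+x\cdot\nabla V\ge0$ a.e., and
$x\cdot\nabla V\in L^r(\R^3)$ for some $r\in[\frac32,\infty]$.
\end{itemize}
We use only the following consequence of it (see Lemma \ref{LV}):
\begin{itemize}
\item[$(V_1')$] $V(x)\le\la^2V(\la x)$ for all $x\in\R^3$ and $\la\ge1$.
\end{itemize}

\begin{theorem}\label{T2}
Assume $(V_0)$, $(f_1)$--$(f_3)$, and either $(V_1)$ or $(V_1')$. Then
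both conclusions of Theorem \ref{T1} hold.
\end{theorem}

\begin{remark}
Theorem \ref{T1}, and Theorem \ref{T2} under $(V_1)$, are Theorems 1.1
and 1.2 of \cite{LWZ}, where it is also pointed out that the
integrability in $(V_1)$ can be relaxed. Condition $(V_1')$ involves
neither integrability nor differentiability. It holds whenever $V$ is
nondecreasing along rays from the origin, as is $V(x)=1+|x|^2$.
\end{remark}

The proof in \cite{LWZ} replaces a continuous auxiliary operator $A$ by
a locally Lipschitz one, builds a flow and two deformation lemmas, and
invokes two minimax theorems from \cite{LLW}. For $\mu\le4$ this program
is run for a family of perturbed equations, and the Pohozaev identity
provides the bounds needed to pass to the limit.

We work with the original energy and iterate a map $T=G\circ R$. The map
$G$ moves $u$ toward $A(u)$. Its step size is a continuous function of
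$u$, so continuity of $A$ is enough. The map $R$ rescales $u$ by an
amount $\kappa(u)\ge0$, chosen so that a bound on $\kappa(u)$ and on the
energy bounds $u$. Rescaling can push a function away from the positive
and negative cones. However, it lowers the energy by at least
$2b\kappa(u)$, where $b$ bounds the initial energy. As long as the
energy of an orbit stays positive, the total amount of rescaling is
therefore at most $\frac12$. This one estimate keeps the orbit bounded
and controls its distance to the cones. Arbitrarily long orbits of the
right kind come directly from the theorems of Miranda and Borsuk-Ulam.
The two theorems differ only in the choice of scaling.

Several ingredients are borrowed. The operator $A$ and its estimate near
the cones are from \cite{LWZ}, following \cite{LLW,BLW}; we reprove what
we use. For invariant sets see \cite{LS}, and for the use of Lebesgue
norms to measure the distance to the cones see \cite{TT,CLZ}. The
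dilation $\la^2u(\la x)$ was used in \cite{Ruiz}, and in \cite{LWZ} to
build test maps; an abstract theory of such scalings is given in
\cite{MP}. Moving along dilations to get bounded Palais-Smale sequences
is an idea of Jeanjean \cite{Jean}, developed in \cite{HIT,HT}. Our step
size is a continuous variant of the line searches of optimization
\cite{Armijo}. Miranda's theorem was applied to sign-changing solutions
in \cite{CSS}, and our use of the Borsuk-Ulam theorem follows the
fountain theorem \cite[Chapter 3]{Willem}. What we have not found in the
literature is the map $T$ and the estimate just described
(Proposition \ref{P}).

Section 2 fixes the setting. Section 3 proves Theorem \ref{T1}, using
$\mu>4$ only through a scaling property $(S)$. Section 4 checks $(S)$
under the hypotheses of Theorem \ref{T2}.

\section{Preliminaries and functional setting}

Integrals are over $\R^3$ unless indicated, $\|\cdot\|_q$ is the norm of
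$L^q(\R^3)$, and $u^\pm=\max\{\pm u,0\}$. We work in the separable
Hilbert space
\[
E=\Big\{u\in\mathcal D^{1,2}(\R^3):\int Vu^2<\infty\Big\},\qquad
(u,v)_E=\int(\nabla u\cdot\nabla v+Vuv),
\]
in which $C_0^\infty(\R^3)$ is dense. By $(V_0)$ and Rellich's theorem,
$E$ embeds compactly in $L^q(\R^3)$ for $2\le q<6$. Put
\[
\|u\|_*=c\,(\|u\|_2+\|u\|_p),
\]
with $c>0$ so small that $\|u\|_*\le\|u\|_E$ on $E$. The functions
$u\mapsto\|u^\pm\|_*$ are continuous and convex on $E$.

For $u\in E$, the solution in $\mathcal D^{1,2}(\R^3)$ of
$-\Delta\phi=u^2$ is $\phi_u=(4\pi|x|)^{-1}*u^2\ge0$, and Sobolev's
inequality gives $\|\phi_u-\phi_v\|_6\le C\|u^2-v^2\|_{6/5}$. By
$(f_1)$--$(f_2)$, $f$ is a sum of two continuous functions bounded by
$C|s|$ and $C|s|^{p-1}$ respectively. The compact embeddings and the
continuity of Nemytskii operators thus show that
\begin{equation}\label{weak}
u_n\wto u\text{ in }E\quad\Longrightarrow\quad
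\phi_{u_n}\to\phi_u\text{ in }L^6(\R^3),\quad f(u_n)\to f(u)\text{ in }E^*.
\end{equation}
The energy is the $C^1$ functional $I=Q-\Psi$, where
\[
Q(u)=\frac12\|u\|_E^2+\frac14\int\phi_uu^2,\qquad \Psi(u)=\int F(u).
\]
Its derivative is
\begin{equation}\label{der}
\langle I'(u),v\rangle=(u,v)_u-\int f(u)v,\quad\text{where}\quad
(v,w)_u:=(v,w)_E+\int\phi_uvw,
\end{equation}
and its critical points $u$ give the solutions $(u,\phi_u)$ of
\eqref{SP}. The inner product $(\cdot,\cdot)_u$ satisfies
\begin{equation}\label{equiv}
\|v\|_E^2\le(v,v)_u\le(1+C\|u\|_E^2)\|v\|_E^2.
\end{equation}
By $(f_3)$, $\Psi(u)>0$ for $u\neq0$, and
\begin{equation}\label{AR}
F(\la s)\ge\la^\mu F(s)\qquad\text{for }\la\ge1,\ s\in\R.
\end{equation}

\begin{lemma}\label{Lsmall}
There is $\e>0$ such that, for $u,v\in E$ with $\|u\|_*\le2\e$,
\[
\int|f(u)v|\le\frac14\|u\|_*\|v\|_*\qquad\text{and}\qquad
I(u)\ge\frac14\|u\|_E^2.
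\]
\end{lemma}

\begin{proof}
For each $\delta>0$ we have $|f(s)|\le\delta|s|+C_\delta|s|^{p-1}$, so
\[
\int|f(u)v|\le\big(\delta c^{-2}+C_\delta c^{-p}\|u\|_*^{p-2}\big)
\|u\|_*\|v\|_*.
\]
Choosing first $\delta$ and then $\e$ small gives the first inequality.
With $(f_3)$ it yields $\Psi(u)\le\int f(u)u\le\frac14\|u\|_E^2$, and
the second follows.
\end{proof}

Fix this $\e$, and define
\begin{gather*}
\alpha(u)=\|u^+\|_*+\|u^-\|_*-2\e,\qquad \beta(u)=\|u^-\|_*-\|u^+\|_*,\\
\Sigma=\{u\in E:\alpha(u)=\beta(u)=0\}
=\{u\in E:\|u^+\|_*=\|u^-\|_*=\e\}.
\end{gather*}
Note that $\alpha$ is even and $\beta$ is odd. Lemma \ref{Lsmall} gives
\begin{equation}\label{geom}
I(u)\ge\tfrac14\|u\|_E^2\ge\tfrac14\e^2\ \text{ for }u\in\Sigma,
\qquad\alpha(u)>0\ \text{ if }I(u)<0.
\end{equation}

We quote two classical facts from finite-dimensional topology.

\medskip\noindent{\bf Theorem A} (Miranda \cite{Miranda}). {\it A
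continuous map $(H_1,H_2):[0,1]^2\to\R^2$ has a zero if
$H_1(0,s)\le0\le H_1(1,s)$ and $H_2(r,0)\le0\le H_2(r,1)$ for all
$r,s\in[0,1]$.}

\medskip\noindent{\bf Theorem B} (Borsuk-Ulam, see \cite[\S4]{Deimling}).
{\it If $\Omega\subset\R^{m+1}$ is bounded and open, with
$0\in\Omega=-\Omega$, then every odd continuous map
$\partial\Omega\to\R^m$ has a zero.}

\section{Proof of Theorem \ref{T1}}

Consider the following property.
\begin{itemize}
\item[$(S)$] There are $\theta>1$ and linear maps $S_t:E\to E$, $t\ge1$,
such that $(t,u)\mapsto S_tu$ is continuous and, for all $t\ge1$ and
$u\in E$,
\[
Q(S_tu)\le tQ(u),\qquad\Psi(S_tu)\ge t^\theta\Psi(u),\qquad
\|(S_tu)^\pm\|_*\le t\|u^\pm\|_*.
\]
\end{itemize}
If $\mu>4$, then \eqref{AR} shows that $(S)$ holds with $S_tu=t^{1/4}u$
and $\theta=\mu/4$. In the rest of this section we assume only $(V_0)$,
$(f_1)$--$(f_3)$ and $(S)$.

Since $I(S_tu)\le tQ(u)-t^\theta\Psi(u)$, for every compact set
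$K\subset E\setminus\{0\}$ there is $t\ge1$ such that
\begin{equation}\label{neg}
I(S_tu)<0\qquad\text{for all }u\in K.
\end{equation}

\subsection{The operator $A$}

By \eqref{equiv} and the Riesz theorem, each $u\in E$ determines a
unique $A(u)\in E$ with
\[
(A(u),w)_u=\int f(u)w\qquad\text{for all }w\in E.
\]
Put $d(u)=u-A(u)$. Then \eqref{der} reads
\begin{equation}\label{grad}
\langle I'(u),w\rangle=(d(u),w)_u.
\end{equation}

\begin{lemma}\label{LA}
\begin{itemize}
\item[\rm(1)] If $u_n\wto u$ in $E$, then $A(u_n)\to A(u)$ in $E$.
\item[\rm(2)] For either sign, $\|u^\pm\|_*\le\e$ implies
$\|A(u)^\pm\|_*\le\|u^\pm\|_*$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $v=A(u)$. For (1), put $w_n=A(u_n)-v$. By \eqref{weak} and
H\"older's inequality,
\[
\|w_n\|_E^2\le(w_n,w_n)_{u_n}
=\int\big(f(u_n)-f(u)\big)w_n-\int(\phi_{u_n}-\phi_u)vw_n
\le o(1)\|w_n\|_E.
\]
For (2), note that $\pm f(u)\le|f(\pm u^\pm)|$, because $sf(s)\ge0$.
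Lemma \ref{Lsmall} then gives
\[
\|v^\pm\|_*^2\le(v^\pm,v^\pm)_u=(v,\pm v^\pm)_u=\pm\int f(u)v^\pm
\le\tfrac14\|u^\pm\|_*\|v^\pm\|_*.\qedhere
\]
\end{proof}

\subsection{A descending map}

We keep track of the two signs by means of
\[
m^\pm(u)=\min\{\e,\|u^\pm\|_*\}.
\]
We first define the gradient step. Let
\begin{gather*}
q(s,u)=\langle I'(u-s\,d(u)),d(u)\rangle
=-\frac{\partial}{\partial s}I(u-s\,d(u)),\\
\tau(u)=\min\Big\{1,\ \min_{0\le s\le1}\max\{s,q(s,u)\}\Big\},\qquad
G(u)=u-\tau(u)d(u).
\end{gather*}
Since $q$ is continuous and $[0,1]$ is compact, $\tau:E\to[0,1]$ is
continuous, and hence so is $G$.

\begin{lemma}\label{LG}
\begin{itemize}
\item[\rm(1)] $I(G(u))\le I(u)-\tau(u)^2$ and $m^\pm(G(u))\le m^\pm(u)$
for all $u\in E$.
\item[\rm(2)] A bounded sequence $\{u_n\}\subset E$ with
$\tau(u_n)\to0$ has a subsequence converging in $E$ to a critical point
of $I$.
\end{itemize}
\end{lemma}

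\begin{proof}
(1) If $0\le s<\tau(u)$, the definition of $\tau$ forces
$q(s,u)\ge\tau(u)$. Integrating in $s$ gives the first inequality. The
second is trivial if $\|u^\pm\|_*\ge\e$. Otherwise it follows from
Lemma \ref{LA}(2), because $G(u)$ is a convex combination of $u$ and
$A(u)$.

(2) We may assume that $u_n\wto u$ and $\tau(u_n)<1$. Then
$A(u_n)\to A(u)$, so $d_n=d(u_n)$ is bounded. Choose $s_n\in[0,1]$ with
$\max\{s_n,q(s_n,u_n)\}=\tau(u_n)$, and put $w_n=u_n-s_nd_n$. Then
$w_n-u_n\to0$, so $A(w_n)\to A(u)$ as well, and $d(w_n)-d_n\to0$. By
\eqref{grad} and \eqref{equiv},
\[
\tau(u_n)\ge q(s_n,u_n)=(d(w_n),d_n)_{w_n}\ge\|d_n\|_E^2-o(1).
\]
Thus $u_n=A(u_n)+d_n\to A(u)$ in $E$. It follows that $u=A(u)$, that is,
$I'(u)=0$.
\end{proof}

The scaling step depends on a number $b>0$. Define the continuous maps
\[
\kappa(u)=\big(\theta\Psi(u)-Q(u)-2b\big)^+,\qquad
R(u)=S_{1+\kappa(u)}u.
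\]

\begin{lemma}\label{LR}
\begin{itemize}
\item[\rm(1)] $I(R(u))\le I(u)-2b\kappa(u)$ and
$m^\pm(R(u))\le(1+\kappa(u))m^\pm(u)$ for all $u\in E$.
\item[\rm(2)] The set $\{R(u):I(u)\le b,\ \kappa(u)\le1\}$ is bounded in
$E$.
\end{itemize}
\end{lemma}

\begin{proof}
(1) Write $\kappa=\kappa(u)$. By $(S)$ and
$(1+\kappa)^\theta\ge1+\theta\kappa$,
\[
I(R(u))\le I(u)-\kappa\big(\theta\Psi(u)-Q(u)\big)\le I(u)-2b\kappa.
\]
The bound on $m^\pm$ is immediate from $(S)$.

(2) If $I(u)\le b$ and $\kappa(u)\le1$, then
\[
(\theta-1)Q(u)=\theta I(u)+\big(\theta\Psi(u)-Q(u)\big)\le\theta b+2b+1,
\]
while $\frac12\|R(u)\|_E^2\le Q(R(u))\le2Q(u)$.
\end{proof}

Set $T=G\circ R$. This is a continuous map of $E$ which does not
increase $I$. By the bounds on $m^\pm$, it preserves each of the cones
$\{u\ge0\}$ and $\{u\le0\}$, and so $T(0)=0$. If $f$ is odd, then $A$ is
odd and $\tau,\kappa$ are even, so $T$ is odd.

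\begin{proposition}\label{P}
Let $a,b>0$, and let $T$ be the map associated with $b$. Suppose that
for every $n\ge1$ there is $u_0\in E$, depending on $n$, such that
\[
I(u_0)\le b,\qquad T^n(u_0)\in\Sigma,\qquad I(T^n(u_0))\ge a.
\]
Then $I$ has a sign-changing critical point with energy in $[a,b]$.
\end{proposition}

\begin{proof}
Fix $n$, and write $u_j=T^j(u_0)$ and $v_j=R(u_j)$, so that
$u_{j+1}=G(v_j)$. For $0\le j<n$, both $I(u_j)$ and $I(v_j)$ lie in
$[a,b]$. Adding the energy inequalities of Lemmas \ref{LG} and \ref{LR}
gives
\begin{equation}\label{sum}
\sum_{j=0}^{n-1}\big(2b\kappa(u_j)+\tau(v_j)^2\big)\le I(u_0)-I(u_n)\le b.
\end{equation}
In particular $\sum_{j<n}\kappa(u_j)\le\frac12$. By Lemma \ref{LR}(2),
the $v_j$ lie in a bounded set independent of $n$. Moreover, as
$m^\pm\le\e$,
\[
m^\pm(u_{j+1})\le m^\pm(v_j)\le m^\pm(u_j)+\e\kappa(u_j).
\]
Since $m^\pm(u_n)=\e$, it follows that
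\[
m^\pm(v_j)\ge\e-\e\sum_{j<i<n}\kappa(u_i)\ge\frac\e2
\qquad\text{for }0\le j<n.
\]
By \eqref{sum}, one of the $v_j$, call it $z_n$, satisfies
$\tau(z_n)^2\le b/n$. By Lemma \ref{LG}(2), a subsequence of $\{z_n\}$
converges in $E$ to a critical point $z$. Then $a\le I(z)\le b$ and
$\|z^\pm\|_*\ge\e/2$.
\end{proof}

\subsection{Existence of one sign-changing solution}

\begin{proof}[\bf Proof of Theorem \ref{T1} (Existence part)]
Take linearly independent nonnegative functions $\xi_1,\xi_2\in E$. By
\eqref{neg} we can choose $t$ so that
\[
h(r,s)=rS_t\big((1-s)\xi_1-s\xi_2\big),\qquad(r,s)\in[0,1]^2,
\]
satisfies $I(h(1,s))<0$ for all $s$. Also $h(0,s)=0$, and $(S)$ gives
$h(r,0)\ge0$ and $h(r,1)\le0$. Let $b=1+\max I\circ h$, and let $T$ be
the associated map.

For any $n$, the map $g=T^n\circ h$ inherits these four boundary
properties. Using \eqref{geom}, we obtain
\[
\alpha(g(0,s))<0<\alpha(g(1,s)),\qquad
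\beta(g(r,0))\le0\le\beta(g(r,1)).
\]
By Theorem A, $g$ takes a value in $\Sigma$. Hence Proposition \ref{P}
applies with $a=\e^2/4$.
\end{proof}

\subsection{Existence of infinitely many sign-changing solutions}

\begin{proof}[\bf Proof of Theorem \ref{T1} (Multiplicity part)]
Let $f$ be odd and let $a>0$ be arbitrary. It suffices to find a
sign-changing critical point with energy at least $a$.

Take an orthonormal basis $\{e_i\}$ of $E$, and put
$Z_k=\{e_1,\dots,e_k\}^\perp$. There is $k$ such that $I\ge a$ on
$\Sigma\cap Z_k$. Otherwise \eqref{geom} would give a bounded sequence
$w_k\in\Sigma\cap Z_k$. Such a sequence tends weakly to $0$, so
$\|w_k\|_*\to0$ by the compact embeddings, contradicting
$\|w_k\|_*\ge\e$.

Let $B$ be the closed unit ball of $\R^{k+2}$. By \eqref{neg} we can
choose $t$ so that the odd map
\[
h(y)=S_t(y_1e_1+\dots+y_{k+2}e_{k+2}),\qquad y\in B,
\]
satisfies $I\circ h<0$ on $\partial B$. Let $b=1+\max I\circ h$, and let
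$T$ be the associated map.

For any $n$, the map $g=T^n\circ h$ is odd and continuous, with
$\alpha(g(0))<0$ and, by \eqref{geom}, $\alpha\circ g>0$ on
$\partial B$. So $\Omega=\{y\in B:\alpha(g(y))<0\}$ is a bounded,
symmetric, open neighborhood of $0$ in $\R^{k+2}$, and $\alpha\circ g=0$
on $\partial\Omega$. By Theorem B, the odd map
\[
y\mapsto\big(\beta(g(y)),\,(g(y),e_1)_E,\dots,(g(y),e_k)_E\big)\in\R^{k+1}
\]
has a zero $y\in\partial\Omega$. Then $g(y)\in\Sigma\cap Z_k$, so
$I(g(y))\ge a$. Proposition \ref{P} gives the required critical point.
\end{proof}

\section{Proof of Theorem \ref{T2}}

By Section 3, it is enough to verify $(S)$.

\begin{lemma}\label{LV}
$(V_1)$ implies $(V_1')$.
\end{lemma}

\begin{proof}
For a unit vector $\omega$, the function
$\gamma(\rho)=\rho^2V(\rho\omega)$ is differentiable at every $\rho>0$,
with $\gamma'(\rho)=\rho\,(2V+x\cdot\nabla V)(\rho\omega)$. By Fubini's
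theorem, for almost every $\omega$ this derivative is locally integrable
and nonnegative a.e. An everywhere differentiable function with locally
integrable derivative is an indefinite integral of that derivative
\cite[Theorem 7.21]{Rudin}. So $\gamma$ is nondecreasing for almost
every $\omega$, and $(V_1')$ follows by continuity of $V$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{T2}]
For $t\ge1$ put $\la=t^{1/3}$ and $(S_tu)(x)=\la^2u(\la x)$. Changing
variables, and using $(V_1')$ and \eqref{AR}, we find
\begin{align*}
\int|\nabla S_tu|^2&=\la^3\int|\nabla u|^2,\\
\int V(S_tu)^2&=\la\int V(x/\la)u^2\le\la^3\int Vu^2,\\
\int\phi_{S_tu}(S_tu)^2&=\la^3\int\phi_uu^2,\\
\Psi(S_tu)&=\la^{-3}\int F(\la^2u)\ge\la^{2\mu-3}\Psi(u),\\
\|(S_tu)^\pm\|_q&=\la^{2-3/q}\|u^\pm\|_q\le\la^3\|u^\pm\|_q
\qquad(q=2,p).
\end{align*}
These give the three inequalities in $(S)$ with $\theta=(2\mu-3)/3$, and
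$\theta>1$ because $\mu>3$. The first two lines also show that $S_t$
maps $E$ into $E$ with norm at most $t^{1/2}$. Since $t\mapsto S_tu$ is
continuous for $u$ in the dense subspace $C_0^\infty(\R^3)$, the map
$(t,u)\mapsto S_tu$ is continuous on $[1,\infty)\times E$. Thus $(S)$
holds, and Section 3 gives both conclusions.
\end{proof}

\end{document}
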